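\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Proof}{\leftline{\bf Proof}\medskip}
\newcommand{\QED}{\hfill$\Box$\medskip}
\begin{document}
\title{On the Periods of Sparse Linear Recurrences\\ Modulo Prime Powers\thanks{%
{\em Mathematics Subject Classification.} Primary 11B50, 11T06; Secondary 11B30, 65C10.
{\em Key words and phrases.} Freiman homomorphism, generalized Fibonacci sequence,
maximal period, primitive polynomial, sparse polynomial, unique sums.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brent proved that a linear recurrence (mod $2^w$) defined by a primitive trinomial of
degree $r>2$ has maximal period. We extend this to any number of terms and any prime.
If a primitive polynomial (mod $p$) of degree $r$ has $k$ nonzero coefficients, none
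divisible by $p$, then the period (mod $p^w$) is $p^{w-1}(p^r-1)$ whenever $r>p^{k-2}$.
The same holds for large $r$ whenever $k\le c_p(\log r/\log\log r)^2$. For trinomials
it is enough that $r>\sqrt{2p}$. We also bound the loss of period when the coefficients
are arbitrary.
\end{abstract}

\section{Introduction}

Lagged Fibonacci generators produce pseudo-random numbers from a recurrence
\[ x_n=\pm x_{n-s}\pm x_{n-r} \pmod{2^w}. \]
Brent~\cite{Bre} showed that the period is $2^{w-1}(2^r-1)$, the largest possible,
if the associated trinomial is primitive (mod 2) and $r>2$. Many degrees admit no
primitive trinomial, so polynomials with more terms are also of interest~\cite{KM,Ziv}.
For these the period can fall short: one of Brent's examples is $1-t-t^2+t^4+t^5$.
We show that this cannot happen once the degree is large compared with the number of terms.

Let $p$ be a prime, and let
\[ Q(t)=q_0+q_1t+\cdots+q_rt^r \]
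have integer coefficients and degree $r\ge2$. Throughout, $p\nmid q_0q_r$ and
$Q$ is irreducible (mod $p$). Consider the recurrence
\begin{equation}\label{eq:rec}
 q_0x_n+q_1x_{n+1}+\cdots+q_rx_{n+r}\equiv0 \pmod{p^w},
\end{equation}
with initial values not all divisible by $p$. Its period $\rho_w$ does not depend on
the initial values. The number $\lambda=\rho_1$ divides $p^r-1$, and $Q$ is
{\em primitive} if $\lambda=p^r-1$. It is classical~\cite{War} that
$\rho_w\le p^{w-1}\lambda$. We say that the period is {\em maximal} if equality holds
for every $w\ge1$.

Three parameters of $Q$ occur in our results:
\begin{itemize}
\item $k$ is the number of nonzero coefficients;
\item $g$ is the greatest common divisor of the exponents $j$ with $p\nmid q_j$;
\item $e$ is the least positive integer such that no coefficient is divisible by
exactly the $e$-th power of $p$.
\end{itemize}
In the cases of most interest $g=e=1$. Indeed, $e=1$ if the nonzero coefficients are
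prime to $p$, for example if they are $\pm1$. Irreducibility implies $p\nmid g$.
Also $\lambda\le g(p^{r/g}-1)$, because the $g$-th power of a root of $Q$ (mod $p$) has
degree at most $r/g$ over $\F_p$. Hence $g=1$ for primitive $Q$.

Our main results are Theorems~\ref{thm:explicit} and~\ref{thm:main}. They show that,
when $e=1$, the period is maximal if
\begin{equation}\label{eq:summary}
 r/g>p^{k-2}\qquad\hbox{or}\qquad r/g>\exp\bigl(C_p\sqrt k\,\log k\bigr).
\end{equation}
For $p=2$ and $k=3$ the first condition is $r\ne2s$, and we recover Theorems 3 and 4
of~\cite{Bre}. For arbitrary coefficients the first condition gives
$\rho_w\ge p^{w-e}\lambda$. Section~\ref{sec:few} has sharper results for trinomials
and pentanomials. We do not determine the best possible dependence on $k$
in~(\ref{eq:summary}); see Section~\ref{sec:exc}.

There are several known tests for the maximality of the period of a given polynomial.
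For $p=2$ they include Brent's Condition~S and criteria of Nechaev (see~\cite{KKMN})
and of Dai and Huang~\cite{DH}. Kuzmin~\cite{Kuz} gave a criterion for odd $p$ and
derived sufficient conditions from it, and trinomials in odd characteristic are studied
in~\cite{TV}. Lemmas~\ref{lem:period}--\ref{lem:coeff} and Condition~U below belong to
this classical theory. We claim no novelty for them, for the case $k=3$ of
Theorem~\ref{thm:explicit}, or for the short calculation in Theorem~\ref{thm:penta}.
The new ingredient is that a short period forces the set of exponents to be additively
rigid (Condition~R). We know of no earlier bound for the degree in terms of a general
number of terms. The combinatorial methods which turn rigidity into~(\ref{eq:summary})
are adapted from other problems, and are credited in Section~\ref{sec:sparse}.

\section{Two Consequences of a Short Period}

Let $\Z_p$ be the ring of $p$-adic integers, let $A=\Z_p[t]/Q(t)$, and let $\theta$ be
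the class of $t$. The ring $A$ is an unramified extension of $\Z_p$. We denote its
valuation by $v$, with $v(p)=1$, and its Frobenius automorphism by $\sigma$.
The roots of $Q$ are $\theta_i=\sigma^i(\theta)$, where $i$ is taken modulo $r$.
They are units, and are distinct (mod $p$).

\begin{lemma}\label{lem:period}
The period $\rho_w$ is the order of $\theta$ (mod $p^w$). Put $\nu=v(\theta^\lambda-1)$
if $p$ is odd, and $\nu=\max\{v(\theta^\lambda-1),v(\theta^\lambda+1)\}$ if $p=2$.
Then $\rho_w=p^{w-\nu}\lambda$ for $w>\nu$.
\end{lemma}

\Proof
A solution of~(\ref{eq:rec}) has the form $x_n=L(\theta^n)$, where $L:A\to\Z/p^w\Z$ is
linear. By the assumption on the initial values, $L$ is onto. An integer $m$ is a period
iff $L$ vanishes on the ideal $(\theta^m-1)A$, that is, iff $v(\theta^m-1)\ge w$.

Let $\gamma=\theta^\lambda$. We have $v(\gamma^p-1)=\nu+1$. For odd $p$ this follows from
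the binomial theorem. For $p=2$ it holds because the smaller of $v(\gamma-1)$ and
$v(\gamma+1)$ is 1. The binomial theorem now gives $v(\gamma^{p^i}-1)=\nu+i$ for all
$i\ge1$. Since $v(\gamma-1)\le\nu$, the order of $\gamma$ is $p^{w-\nu}$ for $w>\nu$.
\QED

In what follows, $\zeta$ runs over all $p$-th roots of unity.

\begin{lemma}\label{lem:norm}
If $\theta^\lambda\equiv1\pmod{p^{e+1}}$, then $\theta_i^p\equiv\theta_{i+1}\pmod{p^{e+1}}$
for all $i$, and
\begin{equation}\label{eq:norm}
 \prod_\zeta Q(\zeta t)\equiv\kappa\,Q(t^p)\pmod{p^{e+1}}
\end{equation}
for an integer $\kappa$ prime to $p$.
\end{lemma}

\Proof
Both $\theta_i^p$ and $\theta_{i+1}$ solve $x^\lambda\equiv1\pmod{p^{e+1}}$, and they agree
(mod $p$). As $p\nmid\lambda$, they agree (mod $p^{e+1}$). The left side
of~(\ref{eq:norm}) equals $\pm q_r^p\prod_i(t^p-\theta_i^p)$, so we may take
$\kappa=\pm q_r^{p-1}$.
\QED

Let $S$ be a finite set of integers. A {\em $p$-multiset} from $S$ is a multiset
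$\alpha$ of $p$ elements of $S$. We write $\alpha_j$ for the multiplicity of $j$ and
$\Sigma\alpha$ for the sum of the elements. We call $\alpha$ {\em constant} if its
elements are all equal. With one variable $X_j$ for each $j\in S$, define integers
$N_\alpha$ by
\begin{equation}\label{eq:N}
 \prod_\zeta\Bigl(\sum_{j\in S}\zeta^jX_j\Bigr)=\sum_\alpha N_\alpha X^\alpha,
 \qquad X^\alpha=\prod_jX_j^{\alpha_j}.
\end{equation}

\begin{lemma}\label{lem:coeff}
If $\alpha$ is not constant and $p\mid\Sigma\alpha$, then $v(N_\alpha)=1$.
\end{lemma}

\Proof
Choose $i$ with $\alpha_i>0$ and put $X_i=1$. Up to sign, (\ref{eq:N}) becomes
\[ \prod_\zeta\Bigl(1+\sum_{j\ne i}\zeta^{j-i}X_j\Bigr)=\exp(pY),\qquad
 Y=\sum_\beta(-1)^{|\beta|-1}\frac{(|\beta|-1)!}{\prod_j\beta_j!}\,X^\beta. \]
Here $\beta$ runs over the nonempty multisets from $S\setminus\{i\}$ with
$p\mid\sum_j\beta_j(j-i)$, and $|\beta|$ is the size of $\beta$. For $|\beta|<p$ the
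displayed coefficient is a $p$-adic unit. Thus $\exp(pY)\equiv1+pY\pmod{p^2}$ in total
degrees less than $p$. The monomial $X^\alpha$ has become one of these $X^\beta$,
with $1\le|\beta|<p$, and the result follows.
\QED

A function $\phi:S\to\mathbb{Q}$ is a {\em Freiman homomorphism} (of order $p$) if
$\sum_j\alpha_j\phi(j)$ depends only on $\Sigma\alpha$, as $\alpha$ runs over the
$p$-multisets from $S$. We can now state two conditions on $S$.

\medskip
\leftline{\bf Condition R}
\medskip
Every Freiman homomorphism on $S$ has the form $\phi(j)=aj+b$.

\medskip
\leftline{\bf Condition U}
\medskip
For every nonconstant $p$-multiset $\alpha$ from $S$ with $p\mid\Sigma\alpha$, there is a
different $p$-multiset from $S$ with the same sum.
\medskip

All our results on periods rest on the next theorem. The idea of differentiating a
congruence which expresses a lift of Frobenius is familiar from the work of
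Raynaud~\cite{Ray} and Buium~\cite{Bui} on torsion points on curves. Here the
derivation is supplied by a Freiman homomorphism.

\begin{theorem}\label{thm:key}
Suppose that $\rho_w<p^{w-e}\lambda$ for some $w$, and let $S=\{j: p^e\nmid q_j\}$.
Then $S$ satisfies Condition~R. If $e=1$, it also satisfies Condition~U.
\end{theorem}

\Proof
Since $\rho_w\ge\lambda$, we have $w>e$, and Lemma~\ref{lem:period} shows that $\nu>e$.
If $p=2$, replacing $Q(t)$ by $Q(-t)$ changes the sign of $\theta^\lambda$ and leaves $S$
unchanged. So we may assume that $\theta^\lambda\equiv1\pmod{p^{e+1}}$. By the definition
of $e$, the coefficients $q_j$ with $j\notin S$ are divisible by $p^{e+1}$. We replace
them by zero, which preserves the last congruence.

Put $X_j=q_jt^j$ in~(\ref{eq:N}). By Lemma~\ref{lem:norm}, for every integer $m$,
\begin{equation}\label{eq:coeffs}
 \sum_{\Sigma\alpha=m}N_\alpha\prod_jq_j^{\alpha_j}\equiv\kappa\,q_{m/p}\pmod{p^{e+1}},
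\end{equation}
where $q_{m/p}=0$ unless $m/p\in S$.

Suppose that $e=1$ and that $\alpha$ violates Condition~U. Let $m=\Sigma\alpha$. Then
$m/p\notin S$, since otherwise a constant multiset would have sum $m$. The right side
of~(\ref{eq:coeffs}) is therefore zero. The left side has a single term, whose valuation
is 1 by Lemma~\ref{lem:coeff}. This contradiction proves Condition~U.

Now let $e$ be arbitrary. Let $M$ be the group of integer-valued Freiman homomorphisms
$\phi$ on $S$ with $\phi(r)=0$. It contains $j\mapsto r-j$, so Condition~R will follow
if $M$ has rank 1. Take $\phi\in M$ and define
\[ P(t)=\sum_{j\in S}\phi(j)q_jt^j,\qquad G(t)=\frac{P(t)}{Q(t)}=\sum_{m\ge0}y_mt^m\in\Z_p[[t]]. \]
For each sum $m$ of a $p$-multiset, let $\Phi(m)$ be the common value of
$\sum_j\alpha_j\phi(j)$ over the $\alpha$ with $\Sigma\alpha=m$. In particular
$\Phi(pj)=p\phi(j)$ for $j\in S$. Multiply~(\ref{eq:coeffs}) by $\Phi(m)t^m$ and sum
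over $m$. On the left, the effect is to apply the derivation
$\sum_j\phi(j)X_j\,\partial/\partial X_j$ to~(\ref{eq:N}) before putting $X_j=q_jt^j$. Thus
\[ \sum_\zeta P(\zeta t)\prod_{\zeta'\ne\zeta}Q(\zeta't)\equiv\kappa\,p\,P(t^p)\pmod{p^{e+1}}. \]
Both sides of~(\ref{eq:norm}) are units of $\Z_p[[t]]$. Dividing by them gives
$\sum_\zeta G(\zeta t)\equiv p\,G(t^p)\pmod{p^{e+1}}$, and hence
\begin{equation}\label{eq:decimate}
 y_{pm}\equiv y_m\pmod{p^e}\qquad(m\ge0).
\end{equation}

Since $\deg P<r$, there is a partial fraction expansion
\[ G(t)=\sum_i\frac{u_i}{1-t/\theta_i},\qquad u_i=-\frac{P(\theta_i)}{\theta_iQ'(\theta_i)}\in A, \]
so $y_m=\sum_iu_i\theta_i^{-m}$. From~(\ref{eq:decimate}) and Lemma~\ref{lem:norm},
\[ \sum_i(u_{i-1}-u_i)\,\theta_i^{-m}\equiv0\pmod{p^e}\qquad(0\le m<r). \]
The Vandermonde determinant of this system is a unit. Therefore all the $u_i$ are
congruent (mod $p^e$) to a single $u\in A$. Now $\sum_i(1-t/\theta_i)^{-1}=r-tQ'/Q$, so
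\[ P\equiv u\,(rQ-tQ')\pmod{p^e}. \]
As $p^e\nmid q_j$ for $j\in S$, comparison of coefficients gives
\[ \phi(j)\equiv u\,(r-j)\pmod p\qquad(j\in S). \]

Thus the reduction of $\phi$ is a multiple of one fixed vector of $\F_p^S$, and the image
of $M$ in $\F_p^S$ has dimension at most 1. If an element of $M$ is divisible by $p$ in
$\Z^S$, the quotient is again in $M$. The image is therefore isomorphic to $M/pM$,
and $M$ has rank 1.
\QED

\section{Sparse Polynomials}\label{sec:sparse}

We first use Condition~R alone. The following bound is a standard application of
Schinzel's determinant inequality~\cite{Sch}; compare Konyagin and Lev~\cite{KL}.
We include the proof.

\begin{lemma}\label{lem:det}
Let $S$ satisfy Condition~R, with least element $0$, greatest element $r>0$ and greatest
common divisor $d$. Then $r/d\le p^{|S|-2}$.
\end{lemma}

\Proof
The Freiman homomorphisms with $\phi(0)=0$ are the solutions of a homogeneous linear
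system in $|S|-1$ unknowns. By Condition~R the solutions are the multiples of the
primitive integer vector $(j/d)$. Choose $|S|-2$ independent equations. Their signed
maximal minors form a nonzero integer solution, so some minor has absolute value at
least $r/d$.

Each row of this minor is a sum of $p$ vectors, each having at most one entry $+1$, at
most one entry $-1$, and all other entries zero. A square matrix with rows of this last
kind is a submatrix of the incidence matrix of a directed graph, so its determinant is
$0$ or $\pm1$. By multilinearity, the minor has absolute value at most $p^{|S|-2}$.
\QED

\begin{theorem}\label{thm:explicit}
If $r>g\,p^{k-2}$, then $\rho_w\ge p^{w-e}\lambda$ for all $w\ge1$. In particular, if $Q$
is primitive, $e=1$ and $r>p^{k-2}$, then $\rho_w=p^{w-1}(p^r-1)$ for all $w\ge1$.
\end{theorem}

\Proof
Otherwise Lemma~\ref{lem:det} applies to the set $S$ of Theorem~\ref{thm:key}. This set
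has at most $k$ elements, and its greatest common divisor divides $g$.
Hence $r/g\le p^{k-2}$.
\QED

Note that $e\le k-1$ and $p^{e-1}\le\max_j|q_j|$. So, whatever the coefficients, a
primitive polynomial with $r>p^{k-2}$ loses at most a factor
$\min(p^{k-2},\max_j|q_j|)$ from the maximal period.

When $e=1$, Condition~U provides many more relations than Lemma~\ref{lem:det} uses.
We exploit them by a method developed for sets in $\F_p$ with no unique sums. The use of
extreme elements of blocks is due to Bedert~\cite{Bed}. The repeated merging of blocks,
using random samples of square-root size and a separate treatment of frequently used
elements, appears in work of He, Davis, and Hou and Yang; see~\cite[Sections 1--2]{HY}
for an account. Those results do not apply directly, because Condition~U concerns only
some of the sums, and these have $p$ summands. The induction on the number of summands
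in Lemma~\ref{lem:merge} deals with this.

For a finite set $D\subset\Z$, let $\|z\|_D$ be the least number of terms in an expression
of $z$ as a sum of elements of $D\cup(-D)$, with repetition allowed. Put $\|z\|_D=\infty$
if there is no such expression. A triple $(T,D,H)$, with $T\subseteq S$ and $H$ a positive
integer, {\em covers} $S$ if each $y\in S$ has some $b\in T$ with $\|y-b\|_D\le H$.

\begin{lemma}\label{lem:merge}
There are positive integers $n_0,K$ and a number $\epsilon\in(0,1)$, depending only on $p$,
with the following property. Let $S$ satisfy Condition~U, and let $(T,D,H)$ cover $S$,
with $|T|=n\ge n_0$. Then $S$ is covered by a triple $(T',D',KH)$ such that
\[ |T'|\le(1-\epsilon/2)\,n,\qquad |D'|\le|D|+K\sqrt n. \]
\end{lemma}

\Proof
Put $\delta_h=16^{h-p}/(2p^p)$ for $1\le h\le p$, and let $\epsilon=\delta_1$ and
$K=48p/\epsilon$. We assume that $n$ is large in terms of $p$.

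Assign each element of $S$ to an element of $T$ within distance $H$, assigning the elements
of $T$ to themselves. This divides $S$ into $n$ blocks. Replace $T$ by the set of largest
elements of the blocks. Each $y\in S$ now has a representative $b(y)\in T$ with
\begin{equation}\label{eq:top}
 y\le b(y),\qquad \|y-b(y)\|_D\le2H.
\end{equation}

Call $a\in T$ {\em crowded} for a set $D'$ if $\|a-a'\|_{D'}\le10pH$ for some other
$a'\in T$. It is enough to find $D'\supseteq D$, with $|D'|\le|D|+K\sqrt n$, for which at
least $\epsilon n$ points are crowded. To see this, join two crowded points if their
distance is at most $10pH$. The resulting graph has no isolated vertex. If $I$ is a maximal
independent set, then every vertex in $I$ has a neighbour outside $I$, and every vertex
outside $I$ has a neighbour in $I$. Remove the larger of $I$ and its complement from $T$.
What remains is a suitable $T'$, since $2H+10pH\le KH$.

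Suppose then that
\begin{equation}\label{eq:few}
 \begin{array}{c}
 \hbox{for every $D'\supseteq D$ with $|D'|\le|D|+K\sqrt n$,}\\
 \hbox{fewer than $\epsilon n$ points are crowded for $D'$.}
 \end{array}
\end{equation}
Call a tuple ${\bf a}\in T^h$ {\em good} for $D'$ if there is a multiset ${\bf b}$ of $h$
elements of $T$, different from the multiset of entries of ${\bf a}$, such that
\[ \|\Sigma{\bf a}-\Sigma{\bf b}\|_{D'}\le(4p-2h)H. \]
We show, for $h=p,p-1,\ldots,1$, that there is a set $D_h\supseteq D$ with
\[ |D_h|\le|D|+48(p-h)\sqrt n/\epsilon \]
for which at least $\delta_hn^h$ tuples in $T^h$ are good. The case $h=1$
contradicts~(\ref{eq:few}), and so proves the Lemma.

\medskip
{\em The case $h=p$.} Take $D_p=D$. Some residue class (mod $p$) contains at least $n/p$
points of $T$. These give at least $(n/p)^p-n\ge\delta_pn^p$ nonconstant tuples ${\bf a}$
with $p\mid\Sigma{\bf a}$. For each of them, Condition~U gives a different multiset
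${\bf y}$ from $S$ with the same sum. Let ${\bf b}$ consist of the representatives of the
elements of ${\bf y}$. By~(\ref{eq:top}), $\|\Sigma{\bf a}-\Sigma{\bf b}\|_D\le2pH$.
If ${\bf b}$ and ${\bf a}$ were the same multiset, we would have
$\Sigma{\bf y}=\Sigma{\bf b}$, and the first part of~(\ref{eq:top}) would force
${\bf y}={\bf b}={\bf a}$. Hence ${\bf a}$ is good.

\medskip
{\em From $h$ to $h-1$.} Let $h\ge2$ and $\ell=\lceil\sqrt n\,\rceil$. For a prefix
${\bf a}'\in T^{h-1}$, let $E({\bf a}')$ be the set of $a\in T$ such that, for $D_h$, the
point $a$ is not crowded and the tuple $({\bf a}',a)$ is good. By~(\ref{eq:few}),
\[ \sum_{{\bf a}'}|E({\bf a}')|\ge(\delta_h-\epsilon)n^h. \]
Fix a prefix, and for each $a\in E({\bf a}')$ fix a multiset ${\bf b}(a)$ which shows that
$({\bf a}',a)$ is good. Take these $a$ in turn, and choose an element $z(a)$ of
${\bf b}(a)$ which has so far been chosen fewer than $\ell$ times, if there is one.
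Let $E'({\bf a}')$ be the set of $a$ for which a choice is made.

Let $Z$ be the set of elements which are eventually chosen $\ell$ times. Then
$|Z|\le\sqrt n$. If no choice is made for $a$, all elements of ${\bf b}(a)$ lie in $Z$.
Any two such points $a,a^*$ therefore satisfy
\[ \|a-a^*\|_{D_h\cup Z}\le8pH+2h\le10pH. \]
So either there is at most one such point, or they are all crowded for $D_h\cup Z$.
In both cases there are fewer than $\epsilon n$ of them, by~(\ref{eq:few}).
Since $\epsilon\le\delta_h/16$,
\begin{equation}\label{eq:Eprime}
 \sum_{{\bf a}'}|E'({\bf a}')|\ge(\delta_h-2\epsilon)n^h\ge\delta_hn^h/2.
\end{equation}

Choose random subsets $R_1,R_2$ of $T$, including each point with probability $1/\ell$
and $\ell/n$ respectively, all choices being independent. Say that ${\bf a}'$ is
{\em served} if some $a\in E'({\bf a}')\cap R_1$ has $z(a)\in R_2$. For a fixed prefix, let
$n_z\le\ell$ be the number of $a$ with $z(a)=z$. We use the inequality
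$1-\exp(-x)\ge x/2$ for $0\le x\le1$. The event that $z\in R_2$ and one of these $a$ lies
in $R_1$ has probability
\[ \frac{\ell}{n}\bigl(1-(1-1/\ell)^{n_z}\bigr)\ge\frac{n_z}{2n}. \]
For different $z$ these events are independent. Thus ${\bf a}'$ is served with probability
at least
\[ 1-\exp\bigl(-|E'({\bf a}')|/(2n)\bigr)\ge|E'({\bf a}')|/(4n). \]
By~(\ref{eq:Eprime}), the expected proportion of prefixes served is at least $\delta_h/8$.
The expectation of $|R_1|+|R_2|$ is at most $3\sqrt n$, so this size exceeds
$48\sqrt n/\delta_h$ with probability at most $\delta_h/16$. Hence there is an outcome in
which $|R_1|+|R_2|\le48\sqrt n/\epsilon$ and a proportion at least
$\delta_h/16=\delta_{h-1}$ of the prefixes are served. For this outcome put
$D_{h-1}=D_h\cup R_1\cup R_2$.

It remains to check that a prefix ${\bf a}'$ served by $a$ is good for $D_{h-1}$.
Remove one copy of $z(a)$ from ${\bf b}(a)$ to obtain ${\bf b}'$. Since $a$ and $z(a)$
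belong to $D_{h-1}$,
\[ \|\Sigma{\bf a}'-\Sigma{\bf b}'\|_{D_{h-1}}\le(4p-2h)H+2\le\bigl(4p-2(h-1)\bigr)H. \]
If ${\bf b}'$ and ${\bf a}'$ were the same multiset, then $z(a)\ne a$ and
$\|a-z(a)\|_{D_h}\le4pH$. This is impossible, because $a$ is not crowded for $D_h$.
The induction is complete.
\QED

\begin{theorem}\label{thm:main}
For each prime $p$ there is a constant $C_p$ such that the period is maximal whenever
$e=1$ and
\[ r>g\exp\bigl(C_p\sqrt k\,\log k\bigr). \]
Consequently, there is $c_p>0$ such that $\rho_w=p^{w-1}(p^r-1)$ for all $w\ge1$ whenever
$Q$ is primitive, $e=1$, $r\ge16$ and
\[ k\le c_p\Bigl(\frac{\log r}{\log\log r}\Bigr)^2. \]
\end{theorem}

\Proof
Suppose that the period is not maximal. By Theorem~\ref{thm:key}, the set
$S=\{j:p\nmid q_j\}$ satisfies Conditions R and~U. Since $p\nmid g$, both conditions survive
division of $S$ by $g$. We may therefore assume that $S$ has greatest common divisor 1,
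and must bound its largest element $r$. Implied constants depend only on $p$.

Start with the cover $(S,\emptyset,1)$ and apply Lemma~\ref{lem:merge} until $|T|<n_0$.
There are $O(\log k)$ steps, and the increments of $|D|$ are bounded by a geometric series
with sum $O(\sqrt k)$. Finally adjoin $T$ to $D$. We obtain a set $D$ and a positive
integer $H$ with
\[ |D|=O(\sqrt k),\qquad \log H=O(\log k),\qquad \|j\|_D\le H\quad(j\in S). \]

We claim that $r\le(2pH)^{|D|}$. If not, the pigeonhole principle gives an integer $i$,
$0<i<r$, such that for each $d\in D$ the distance from $id/r$ to the nearest integer is less
than $1/(2pH)$. For $j\in S$, let $\phi(j)$ be the integer nearest to $ij/r$. Then
\[ |\phi(j)-ij/r|<1/(2p). \]
If two $p$-multisets have the same sum, the corresponding sums of values of $\phi$ are
integers differing by less than 1. So $\phi$ is a Freiman homomorphism. (This is the usual
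rectification argument~\cite{BLR}.) As $\phi(0)=0$ and $\phi(r)=i$, Condition~R gives
$\phi(j)=ij/r$. Thus $r\mid ij$ for every $j\in S$, and so $r\mid i$, a contradiction.

This proves the first statement. For the second, take $c_p<\min(1,1/(4C_p^2))$. Then
$\log k\le2\log\log r$, and $C_p\sqrt k\log k<\log r$.
\QED

\section{Trinomials and Pentanomials}\label{sec:few}

For primitive trinomials Theorem~\ref{thm:explicit} requires $r>p$. Condition~U reduces
this to $r>\sqrt{2p}$. At $p=2$ both inequalities become the sharp condition $r>2$
of~\cite{Bre}.

\begin{theorem}\label{thm:tri}
Let $Q(t)=q_0+q_st^s+q_rt^r$, where $0<s<r$ and $p\nmid q_0q_sq_r$. If
\[ r\max(s,r-s)>p\,g^2, \]
then the period is maximal. In particular, this holds if $Q$ is primitive and $r>\sqrt{2p}$.
\end{theorem}

\Proof
Suppose that the period is not maximal. Then $\{0,s,r\}$ satisfies Condition~U, and
$r/g\le p$ by Theorem~\ref{thm:explicit}. Condition~U is preserved by division by $g$ and by
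the reflection $j\mapsto r-j$. We may therefore assume that
\[ \gcd(r,s)=1,\qquad s\ge r/2,\qquad r\le p<rs. \]
It follows that $s>1$, so $r<2s$. Also $s$ and $r-s$ are prime to $p$.

Let $\Gamma=\{as+br: a,b\in\Z,\ a,b\ge0\}$, and let $m$ be the least positive multiple of $p$
in $\Gamma$. The congruence $as+r\equiv0\pmod p$ has a solution with $0\le a\le p-2$, so
$m\le(p-2)s+r<ps$. A representation $m=as+br$ therefore has $0<a+b<p$. Adding zeros turns
it into a nonconstant $p$-multiset. By Condition~U, $m$ has a second representation.
The two pairs $(a,b)$ differ by a nonzero multiple of $(r,-s)$, so one of them has $a\ge r$.
Hence $m-rs\in\Gamma$.

In particular $m\ge rs>p$, so $p\notin\Gamma$. Write $p=as-br$ with $0\le a<r$. Then $b>0$,
and $rs-p=(r-a)s+br\in\Gamma$. It follows that
\[ m-p=(m-rs)+(rs-p)\in\Gamma, \]
contrary to the choice of $m$.
\QED

For $p=2$, the next case after trinomials is $k=5$, since an irreducible polynomial of
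degree $r\ge2$ has an odd number of odd coefficients. Here the exceptions can be listed.

\begin{theorem}\label{thm:penta}
Let $p=2$, and let $Q$ have exactly five nonzero coefficients, all odd. If the period is not
maximal, the set of exponents of $Q$ is $g$ times one of
\[ \{0,1,2,3,4\},\qquad\{0,1,2,4,5\},\qquad\{0,1,3,4,5\}. \]
In particular, if $Q$ is primitive and $r>5$, then $\rho_w=2^{w-1}(2^r-1)$ for all $w\ge1$.
\end{theorem}

\Proof
Split the exponents by parity into a larger class $X=\{x_1<\cdots<x_m\}$ and a smaller class
$Y$. The distinct sums $x_1+x_2$ and $x_{m-1}+x_m$ have no second representation within $X$.
By Condition~U, both lie in $Y+Y$. Hence $|Y|=2$ and $m=3$, and $Y+Y$ is a three-term
arithmetic progression.

By Condition~U again, $x_1+x_3$ either equals $2x_2$ or lies in $Y+Y$. In the second case
$x_1+x_2$, $x_1+x_3$, $x_2+x_3$ are in arithmetic progression, which also gives
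$x_1+x_3=2x_2$. After a translation, $X=\{-2u,0,2u\}$ and $\pm2u\in Y+Y$. Therefore $Y$ is
$\{-u,u\}$, $\{-u,3u\}$ or $\{-3u,u\}$.
\QED

All three sets occur. The first comes from $1+t+t^2+t^3+t^4$, which divides $t^5-1$.
The others come from the primitive polynomial $1-t-t^2+t^4+t^5$ of~\cite[Table~1]{Bre} and
its reverse. So the condition $r>5$ is sharp.

\section{Exceptional Polynomials}\label{sec:exc}

The following examples, all with $p=2$, show the role of the hypotheses in
Theorems~\ref{thm:explicit} and~\ref{thm:main}.

\begin{enumerate}
\item The factor $g$ is needed. The trinomial $1+t^{3^m}+t^{2\cdot3^m}$ is irreducible
(mod 2) and divides $t^{3^{m+1}}-1$ over $\Z$. Its period is independent of $w$, and $r=2g$.

\item Irreducibility is needed. If $a\ge5$ is prime to 6, then $(1+t+t^2)(1-t^a)$ is
squarefree (mod 2) and has six terms, with $g=e=1$. It divides $t^{3a}-1$, so every solution
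of the recurrence has period dividing $3a$, for all $w$.

\item The dependence on $e$ is needed. Let $t^r+t^{2s}+1$ be primitive, with $r>4$ odd, and
take
\[ Q(t)=t^r-(1+t^s)^2, \]
for which $k=4$ and $e=2$. Since $(1+\theta^s)^\lambda\equiv1\pmod 2$, we have
$\theta^{r\lambda}=(1+\theta^s)^{2\lambda}\equiv1\pmod4$. As $r$ is odd and
$\theta^{2\lambda}\equiv1\pmod4$, it follows that $\theta^\lambda\equiv1\pmod4$.
Lemma~\ref{lem:period} and Theorem~\ref{thm:explicit} now give $\rho_w=2^{w-2}\lambda$ for all
$w\ge3$. A primitive trinomial listed in~\cite{Bre} yields the example
$t^{19937}-t^{9842}-2t^{4921}-1$.
\end{enumerate}

The {\em exceptional} polynomials of~\cite{Bre} are primitive, have coefficients in
$\{0,\pm1\}$, and do not give maximal period. By Theorems~\ref{thm:explicit}
and~\ref{thm:main}, only finitely many of them have a given number $k$ of terms, and
\[ k\ge2+\log_2r,\qquad k>c_2\Bigl(\frac{\log r}{\log\log r}\Bigr)^2\quad(r\ge16). \]

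These bounds may be far from the truth. The statement one would most like is that an
exceptional polynomial has $k\ge cr$ for some constant $c>0$. Every polynomial
in~\cite[Table~1]{Bre} has $k>r/2$. We have not been able to prove or disprove a linear
bound, or even a bound $k\ge r^c$. In the related problem on unique sums in $\F_p$, the order
of the smallest set is exactly $(\log p)^2$, by a theorem of Li (see~\cite{HY}). This suggests
that the factor $\log\log r$ might be removed, but that a bound of larger order will need more
than Conditions R and~U. For $p=2$ and $e=1$, more is available: (\ref{eq:coeffs}) shows that
for each integer $m\notin S$ the number of unordered pairs from $S$ with sum $2m$ is even.
Condition~U records only that this number is not~1.

\end{document}
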